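\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\setcounter{tocdepth}{1}

\title[The rotation problem for isometric embeddings]{The rotation problem for isometric embeddings of Banach spaces and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur asked whether a separable Banach space must be a Hilbert space if every unit vector can be carried to every other one by a surjective linear isometry. We show that the answer is negative when the isometries are not required to be surjective. For each $1\leq p<\infty$, the space $L_p[0,1]$ has an equivalent norm, arbitrarily close to the usual one, such that for all unit vectors $x,y$ some linear isometry of the space into itself maps $x$ to $y$. In particular, this property does not even imply reflexivity. When $p$ is an even integer, an explicit lattice norm has the property, and an amalgamation procedure gives another separable subspace of $L_p$ that has it and is also almost transitive.
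\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

In this paper the scalars are real, and an \emph{embedding} is a linear operator that preserves the norm, whether or not it is onto. Let us call a Banach space $X$ \emph{embedding-transitive} if for all unit vectors $x,y\in X$ there is an embedding $T:X\To X$ with $Tx=y$. This is the one-dimensional case of universal disposition for the subspaces of $X$. Indeed, it says that whenever $Y$ is isometric to a subspace of $X$ and $f,g$ are embeddings, some embedding $h$ closes the diagram
\begin{center}
\begin{tikzcd} Y\arrow[drr,"h"] & & \\ \R\arrow[u,"f"]\arrow[rr,"g"'] & & X.\end{tikzcd}
\end{center}

Exact extension properties of this kind tend to be incompatible with separability. Avil\'es and Tradacete \cite{AT} proved that Banach lattices can be amalgamated, and used this to build lattices of universal disposition and to show that $L_1([0,1]^\kappa)$ is separably injective for lattice homomorphisms when $\kappa$ is uncountable. They also proved that no nonzero separable lattice is separably injective. Behind the difference between $L_1([0,1]^\kappa)$ and $L_1[0,1]$ lies the fact that in the former there is always an unused independent coordinate. The separable objects produced by amalgamation, like the Gurarii space, the spaces $L_p[0,1]$ with $p\neq 2$ studied in \cite{FLMT}, or Tursi's lattice \cite{Tursi}, are homogeneous only in an approximate sense.

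The oldest question on this subject is Mazur's rotation problem \cite{Banach}. A space is \emph{transitive} if the operator $T$ above can always be taken surjective, and \emph{almost transitive} if the group of surjective isometries has dense orbits on the unit sphere. Mazur asked whether a separable transitive Banach space is a Hilbert space. There are many nonseparable transitive spaces, and every separable space lies in a separable almost transitive one \cite{Lusky}. On the other hand, little is known about separable transitive spaces beyond smoothness and strict convexity \cite{FR}. We refer to \cite{CFR} for a survey.

One may ask whether the real difficulty is already that of reaching $y$ exactly: \emph{must a separable embedding-transitive Banach space be a Hilbert space?} In finite dimensions it must, since embeddings are then onto. The usual candidates for a counterexample fail. A separable embedding-transitive space is smooth, because every unit vector can be sent to a smooth point, and this rules out the Gurarii space and every other isometrically universal space. Embeddings of $L_p[0,1]$, $p\neq 2$, preserve disjointness \cite{Lamperti}, so they cannot send a function that vanishes on a set of positive measure to a constant. We know of no earlier separable example other than Hilbert space. Nevertheless, we will prove the following.

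\begin{itemize}
\item For every $1\leq p<\infty$, the space $L_p[0,1]$ has embedding-transitive norms arbitrarily close to the usual one (Theorem~\ref{allp}).
\item If $p$ is even, there are such norms that are lattice norms (Theorem~\ref{lattice}). One of them, on $L_4(\{0,1\}^{\mathbb N})$, is
$$\|f\|^4=\sum_{n=0}^\infty 2^{-n}\int \big(\mathsf{A}_n(f^2)\big)^2,$$
where $\mathsf{A}_n$ averages over the first $n$ coordinates.
\item For $p=4,6,8,\ldots$ there is a subspace of $L_p[0,1]$, not isomorphic to a Hilbert space, that is both embedding-transitive and almost transitive (Theorem~\ref{almost}).
\end{itemize}

We stress that Mazur's problem, as originally posed, is not solved here: our method gives no control on the range of $T$. The results show that any positive solution, even of the isomorphic part of the problem, has to use surjectivity, and has to use more of it than almost transitivity.

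The proof has three ingredients. The first is an approximate substitute for the unused coordinate: finitely many $X$-valued random vectors can be almost realized inside $X$. The second is a supply of finite-dimensional norms that lie well inside the cone of $L_p$-norms, which is described in Section~\ref{s:prelim}. For these norms the error of an almost isometric embedding can be repaired on an event of small probability, without changing the image of a given vector (Section~\ref{s:correction}). The third ingredient, in Section~\ref{s:criterion}, is the passage to an arbitrary vector $x$ of the completion. The finite-dimensional approximations of $x$ may converge much too slowly for the repairs to be made one after another. We avoid this by writing $x$ as a random finite-dimensional vector and treating most of its values simultaneously. The resulting criterion is applied in Sections~\ref{s:lattice}, \ref{s:allp} and~\ref{s:almost}.

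Some related work should be mentioned. The approximation of almost isometric embeddings by isometric ones is a central theme of \cite{FLMT}; what we need in addition is to prescribe one value exactly. Dantas, Kaasik and Perreau \cite{DKP} recently found smooth and strictly convex norms on $L_1[0,1]$, close to the usual one, that retain the Daugavet property. Our norms are small perturbations in a similar spirit, although we do not use their results. Finally, the term \emph{semitransitive} is used in \cite{CS,CDKKLM} for the action of contractive automorphisms, which is a different notion. General background on Banach spaces and lattices can be found in \cite{LT2}.

\section{Preliminaries: the cone of $L_p$-seminorms}\label{s:prelim}

An exponent $1\leq p<\infty$ is fixed from now on. The letter $E$ stands for a finite-dimensional normed space, with norm $|\cdot|$. An operator $S$ on $E$ is an \emph{$\eps$-embedding} if $\big|\,\|Sz\|-|z|\,\big|\leq\eps|z|$ for all $z$. We write $\varphi\otimes y$ for the operator $z\mapsto\varphi(z)y$.

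Let $\cone(E)$ be the set of functions $z\mapsto\|Az\|_p^p$, where $A$ is an operator from $E$ into some $L_p(\mu)$. If we choose a scalar product on $E$, with unit sphere $\Sigma$, then $\cone(E)$ consists of the functions
$$Q_\lambda(z)=\int_\Sigma|\langle\theta,z\rangle|^p\,d\lambda(\theta),$$
where $\lambda$ is a finite positive even measure on $\Sigma$. When $\lambda$ has density $h$ with respect to the surface measure, we write $Q_h$. The total mass of $\lambda$ is a fixed multiple of $\int_\Sigma Q_\lambda$. It follows that $\cone(E)$ is a convex cone which is closed under uniform convergence on the unit ball, and that the finite sums $\sum_i|\varphi_i|^p$, with $\varphi_i\in E^*$, are dense in it. All distances between $p$-homogeneous functions will be uniform distances on the unit ball. Notice also that these cones are stable under integration and under composition with linear maps.

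The shape of $\cone(E)$ depends on the parity of $p$. The following uniqueness theorem is classical, cf.~\cite{Neyman}.

\begin{theorem}\label{unique}
If $p$ is not an even integer, then the functions $|\langle\cdot,z\rangle|^p$, $z\in E$, span a dense subspace of the even continuous functions on $\Sigma$. Hence $Q_\lambda$ determines $\lambda$, and $Q_{\lambda_k}\to Q_\lambda$ implies $\lambda_k\to\lambda$ in the weak$^*$ topology.
\end{theorem}

If $p$ is even, then $\cone(E)$ lies in the finite-dimensional space $\mathcal P(E)$ of homogeneous polynomials of degree $p$. The next fact is well known, cf.~\cite{Reznick}.

\begin{lemma}\label{interior}
If $p$ is even and $\lambda$ has a nonzero absolutely continuous part, then $Q_\lambda$ is an interior point of $\cone(E)$ in $\mathcal P(E)$.
\end{lemma}

\begin{proof}
Otherwise, there is a nonzero linear functional $\Lambda$ on $\mathcal P(E)$ that is nonnegative on $\cone(E)$ and vanishes at $Q_\lambda$. The homogeneous polynomial $\theta\mapsto\Lambda(\langle\theta,\cdot\rangle^p)$ is nonnegative. It is not zero, because $p$-th powers of linear forms span $\mathcal P(E)$. So it is positive almost everywhere on $\Sigma$, while its integral against $\lambda$ is $\Lambda(Q_\lambda)=0$, a contradiction.
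\end{proof}

\begin{lemma}\label{fill}
Let $Q\in\cone(E)$ and $v\in E$, and let $(\Delta,\mu)$ be an atomless measure space with $\mu(\Delta)=Q(v)>0$. Then $Q$ is a limit of functions $z\mapsto\int_\Delta|\varphi_\omega(z)|^p\,d\mu(\omega)$, where $\varphi:\Delta\To E^*$ is simple and $\varphi_\omega(v)=1$ for all $\omega$.
\end{lemma}

\begin{proof}
Approximate $Q$ by a finite sum $\sum_i|\psi_i|^p$. After a small perturbation and a rescaling, $\psi_i(v)\neq0$ for all $i$ and $\sum_i|\psi_i(v)|^p=Q(v)$. Split $\Delta$ into sets of measures $|\psi_i(v)|^p$, and let $\varphi=\psi_i/\psi_i(v)$ on the $i$-th one.
\end{proof}

A \emph{random operator} from $E$ to a Banach space $X$ will be a $p$-integrable function $\omega\mapsto U_\omega$, on a probability space $\Omega$, with values in a finite-dimensional space of operators from $E$ to $X$. We identify it with an operator $U:E\To L_p(\Omega;X)$. The norm $\|U\|$ and the term $\eps$-embedding refer to this operator, and we put $Q_U(z)=\|Uz\|^p$. Vectors of $X$ are identified with constant functions, and ordinary operators with constant random operators.

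\section{Correction of almost isometric embeddings}\label{s:correction}

\begin{definition}
A Banach space $X$ is absorbing if, for every probability space $\Omega$, every finite-dimensional subspace $G\subset L_p(\Omega;X)$ consisting of simple functions and every $\eps>0$, there is an $\eps$-embedding $\Phi:G\To X$ such that $\Phi g=g$ for all constant $g\in G$.
\end{definition}

\begin{definition}
The space $E$ is correctable in $X$ if for every $\eta>0$ there is $\eps>0$ with the following property. Whenever $S:E\To X$ is an $\eps$-embedding and $v\in E$, $y\in X$ are unit vectors with $\|Sv-y\|\leq\eps$, there is an embedding $S':E\To X$ with $S'v=y$ and $\|S'-S\|\leq\eta$. We call such an $\eps$ a tolerance for $(E,\eta)$.
\end{definition}

\begin{lemma}\label{start}
Suppose that $X$ is absorbing, that $E$ is correctable in $X$ and that $|\cdot|^p\in\cone(E)$. Then, for all unit vectors $v\in E$ and $y\in X$, there is an embedding $S:E\To X$ with $Sv=y$.
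\end{lemma}

\begin{proof}
By Lemma~\ref{fill}, there are simple random operators $\varphi_\omega\otimes y$ that send $v$ to $y$ and are $\eps$-embeddings with $\eps$ as small as we wish. Compose one of them with a suitable $\Phi$ and correct the result.
\end{proof}

\begin{proposition}\label{domination}
Let $X$ be absorbing. Suppose that for every $0<\eta<1$ there is $\eps>0$ such that
\begin{enumerate}
\item[$(\mathbf D)$] for every $\eps$-embedding $S:E\To X$ and every $v\in E$ with $|v|=\|Sv\|=1$, there is a random operator $U$ from $E$ to $X$ with
$$U_\omega v=Sv\ \text{ for all }\omega,\qquad \|U-S\|\leq\eta,\qquad |\cdot|^p-(1-\eta)Q_U\in\cone(E).$$
\end{enumerate}
Then $E$ is correctable in $X$.
\end{proposition}

\begin{proof}
Let $\eta\leq1/4$, and let $\eps(\eta)\leq\eta$ be as in $(\mathbf D)$. Suppose that $S$ is an $\eps(\eta)$-embedding with $Sv=y$, where $v,y$ are unit vectors. We claim that, for every $\eps'>0$, there is an $\eps'$-embedding $S':E\To X$ with $S'v=y$ and $\|S'-S\|\leq C\eta^{1/p}$, where $C$ depends only on $p$.

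Take $U$, defined on $\Omega$, from $(\mathbf D)$, and let $Q=|\cdot|^p-(1-\eta)Q_U$. Then $Q(v)=\eta$, and
$$Q(z)\leq\big(1-(1-\eta)(1-2\eta)^p\big)|z|^p\leq(2p+1)\eta\,|z|^p.$$
We define a simple random operator $V$ on $\Omega\times[0,1]$. On $\Omega\times(\eta,1]$ it is a simple approximation of $U$ whose values are among those of $U$. On $\Omega\times[0,\eta]$ it is $\varphi\otimes y$, where $\varphi$ is given by Lemma~\ref{fill} for $Q$. Then $Vv=y$, and $Q_V$ is as close as we wish to $(1-\eta)Q_U+Q=|\cdot|^p$. Estimating separately on the two pieces, we obtain for good enough approximations
$$\|V-S\|\leq 2\eta+\big((2p+2)\eta\big)^{1/p}+2\eta^{1/p}.$$
Let $\Phi:V(E)+S(E)\To X$ fix the constants and be sufficiently close to isometric. Then $S'=\Phi V$ proves the claim, since $S'v=y$ and $S'-S=\Phi(V-S)$.

Now let $\eta_0>0$, and choose $\eta_k\leq 1/4$ with $\sum_{k\geq1}C\eta_k^{1/p}\leq\eta_0/2$. Put $\eps=\frac12\min\{\eta_0,\eps(\eta_1)\}$. Suppose that $S$ is an $\eps$-embedding with $\|Sv-y\|\leq\eps$, and let $v^*$ be a norming functional for $v$. Then $S_1=S+v^*\otimes(y-Sv)$ is an $\eps(\eta_1)$-embedding with $S_1v=y$. The claim produces, inductively, $\eps(\eta_k)$-embeddings $S_k$ with $S_kv=y$ and $\|S_{k+1}-S_k\|\leq C\eta_k^{1/p}$. Their limit is an embedding that sends $v$ to $y$ and is within $\eta_0$ of $S$.
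\end{proof}

\begin{corollary}\label{even}
Let $p$ be even and let $X$ be an absorbing subspace of an $L_p$ space. If $|\cdot|^p$ is an interior point of $\cone(E)$, then $E$ is correctable in $X$.
\end{corollary}

\begin{proof}
Take $U=S$. Then $Q_S\in\mathcal P(E)$, and for small $\eps$ the polynomial $|\cdot|^p-(1-\eta)Q_S$ is close to the interior point $\eta|\cdot|^p$.
\end{proof}

\section{From finite-dimensional subspaces to the whole space}\label{s:criterion}

In the next statement, condition (b) expresses that the elements of $X$ can be viewed as random vectors of $E_n$, in such a way that the elements of $E_n$ are nearly constant.

\begin{theorem}\label{criterion}
Let $X$ be an absorbing Banach space, and let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces with dense union. Suppose that each $E_n$ carries its own norm $|\cdot|_n$, with $|\cdot|_n^p\in\cone(E_n)$, and that the following hold for some numbers $\theta_n\to0$.
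\begin{enumerate}[(a)]
\item The inclusion of $(E_n,|\cdot|_n)$ into $X$ is a $\theta_n$-embedding, and $(E_n,|\cdot|_n)$ is correctable in $X$.
\item For each $n$ there are a probability space $\Omega_n$ and bounded operators
$$J_n:X\To L_p(\Omega_n;E_n),\qquad J_{n,m}:E_m\To L_p(\Omega_n;E_n)\quad(m>n)$$
such that $\|J_nz-z\|\leq\theta_n|z|_n$ for $z\in E_n$, and
$$\lim_{m\to\infty}\big\|J_{n,m}-J_n|_{E_m}\big\|=0,\qquad |\cdot|_m^p-Q_{J_{n,m}}\in\cone(E_m).$$
\end{enumerate}
Then $X$ is embedding-transitive.
\end{theorem}

\begin{proof}
Fix unit vectors $x,y\in X$. The letter $C$ will denote constants that depend only on $p$. The last two conditions in (b) give $\|J_n\|\leq1$. Approximating $x$ by a vector of some $E_k$, we deduce that
\begin{equation}\label{fibres}
\|J_nx-x\|_{L_p(\Omega_n;X)}\To0.
\end{equation}
For $\delta>0$ and $0<\kappa\leq1/20$, say that $n$ is \emph{$(\delta,\kappa)$-large} if $\theta_n\leq\kappa$ and, writing $u=J_nx$, the event
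$$\Gamma=\Big\{\omega\in\Omega_n:\ \big|\,|u(\omega)|_n-1\big|<\kappa,\ \ \Big\|\frac{u(\omega)}{|u(\omega)|_n}-x\Big\|<\delta\Big\}$$
has probability at least $1-\kappa$. By \eqref{fibres}, all but finitely many $n$ are $(\delta,\kappa)$-large.

Let $F$ be a subspace of $E_n$, endowed with the norm of $X$, and let $R:F\To X$ be an operator. Say that $(n,\delta)$ \emph{realizes $R$ within $\eta$} if, for every $v\in E_n$ with $|v|_n=1$ and $\|v-x\|<\delta$, there is an embedding $S:(E_n,|\cdot|_n)\To X$ with $Sv=y$ and $\|S|_F-R\|\leq\eta$.

\medskip
\textbf{Claim.} Suppose that $n$ is $(\delta,\kappa)$-large and that $(n,\delta)$ realizes $R:F\To X$ within $\eta$, where $\|R\|\leq2$. Then there is $\delta'>0$ such that, for every sufficiently large $m$, there is an operator $R':E_n\To X$ with
$$\|R'\|\leq2,\qquad \|R'|_F-R\|\leq2\eta+C\kappa^{1/p},$$
which $(m,\delta')$ realizes within $C\kappa^{1/p}$.

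\medskip
The operator $R'$ depends on $m$, but it is essential that $\delta'$ does not.

\medskip
\textit{Proof of Claim}: Let $\eps<\kappa$ be a tolerance for $(E_n,\kappa)$. Split $\Gamma$ into finitely many events $\Gamma_i$, on each of which $u/|u|_n$ stays within $\eps/2$ of one of its values $v_i$. By hypothesis, there are embeddings $S_i:E_n\To X$ with $S_iv_i=y$ and $\|S_i|_F-R\|\leq\eta$. Let $\Omega=\Omega_n\times[0,1]$ and $t=(1-2\kappa)^p$. Let $W$ be the simple random operator on $\Omega$ that equals $S_i$ on $\Gamma_i\times[0,t]$ and vanishes elsewhere. Then
\begin{equation}\label{WR}
\|W|_F-R\|\leq\eta+2\big(1-t\,\Prob(\Gamma)\big)^{1/p}\leq\eta+C\kappa^{1/p}.
\end{equation}

For a unit vector $v\in E_m$ we have $\|J_{n,m}v-u\|\leq\|J_{n,m}-J_n|_{E_m}\|+\|v-x\|$. Hence we can choose $\delta'>0$ so that, for all sufficiently large $m$, every $v$ in
$$N_m=\{v\in E_m:\ |v|_m=1,\ \|v-x\|<\delta'\}$$
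satisfies $\Prob\big(|J_{n,m}v-u|_n\geq\eps/8\big)\leq\kappa$. Fix such an $m$ with $\theta_m\leq\kappa$, and let $\eps'<\kappa$ be a tolerance for $(E_m,\kappa)$. Write $(J_{n,m}z)(\omega)=L_\omega z$, with $L_\omega:E_m\To E_n$ linear.

Given $v\in N_m$, we are going to construct a simple random operator $V$ from $E_m$ to $X$, defined on $\Omega$, such that
\begin{equation}\label{VW}
Vv=y,\qquad V\text{ is an }\tfrac{\eps'}{4}\text{-embedding},\qquad\|V|_{E_n}-W\|\leq C\kappa^{1/p}.
\end{equation}
Let $\Gamma'$ be the set of $\omega\in\Gamma$ with $|L_\omega v-u(\omega)|_n<\eps/8$, and let $\Delta=\Gamma'\times[0,t]$. On $\Gamma'$ we have $\big|\,|L_\omega v|_n-1\big|<2\kappa$, and we define $K_\omega=L_\omega/|L_\omega v|_n$. If $\omega\in\Gamma_i\cap\Gamma'$, then $K_\omega v$ is a unit vector within $\eps$ of $v_i$. By the choice of $\eps$, there is an embedding $S_\omega:E_n\To X$ with
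$$S_\omega K_\omega v=y,\qquad \|S_\omega-S_i\|\leq\kappa.$$
Since $t\leq|L_\omega v|_n^p$ on $\Gamma'$, the function
\begin{align*}
Q(z)&=|z|_m^p-t\int_{\Gamma'}|K_\omega z|_n^p\,d\Prob\\
&=\big(|z|_m^p-Q_{J_{n,m}}(z)\big)+\int_{\Omega_n\setminus\Gamma'}|L_\omega z|_n^p\,d\Prob+\int_{\Gamma'}\Big(1-\frac{t}{|L_\omega v|_n^p}\Big)|L_\omega z|_n^p\,d\Prob
\end{align*}
belongs to $\cone(E_m)$. Moreover, $Q(v)$ is the measure of $\Omega\setminus\Delta$.

Choose a measurable map $\omega\mapsto\omega^*$ of $\Gamma'$ into itself, with finite range and preserving each $\Gamma_i\cap\Gamma'$, such that $K_{\omega^*}$ approximates $K_\omega$ in $L_p$. Put $V=S_{\omega^*}K_{\omega^*}$ on $\Delta$. On $\Omega\setminus\Delta$ put $V=\varphi\otimes y$, with $\varphi$ given by Lemma~\ref{fill} for $Q$. If both approximations are good enough, the first two conditions in \eqref{VW} hold.

For the third condition, let $z\in E_n$ with $|z|_n=1$. We may suppose that $m$ was taken so large that $\|J_{n,m}z-z\|\leq2\kappa$ for all such $z$. On $\Delta$ we have
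$$\|Vz-Wz\|\leq|K_{\omega^*}z-z|_n+\kappa,\qquad |K_\omega z-z|_n\leq\frac{|L_\omega z-z|_n+2\kappa}{1-2\kappa}.$$
Thus $\|1_\Delta(Vz-Wz)\|\leq C\kappa$. Since $\|1_\Delta Wz\|^p=t\,\Prob(\Gamma')\geq(1-2\kappa)^{p+1}$, it follows that $\|1_\Delta Vz\|^p\geq1-C\kappa$. Also $\|Vz\|^p\leq1+C\kappa$, because $\theta_n,\theta_m,\eps'\leq\kappa$. Therefore $\|1_{\Omega\setminus\Delta}Vz\|^p\leq C\kappa$. Finally, $\|1_{\Omega\setminus\Delta}Wz\|^p\leq\Prob(\Gamma\setminus\Gamma')\leq\kappa$. This proves \eqref{VW}.

Now take a finite $\eps'/4$-net $v^1,\ldots,v^r$ in $N_m$, with the corresponding random operators $V^1,\ldots,V^r$. Let $G$ be spanned by their ranges, by $W(E_n)$, and by the constants in $R(F)$. Let $\Phi:G\To X$ be an $\eps'/4$-embedding that fixes the constants, and define $R'=\Phi W$. Then $\|R'\|\leq 2$, and the estimate for $R'|_F-R=\Phi(W|_F-R)$ follows from \eqref{WR}. If $v\in N_m$ and $|v-v^k|_m\leq\eps'/4$, then $\Phi V^k$ is an $\eps'$-embedding with $\|\Phi V^kv-y\|\leq\eps'$. So there is an embedding $S:E_m\To X$ with $Sv=y$ and $\|S-\Phi V^k\|\leq\kappa$. By \eqref{VW}, $\|S|_{E_n}-R'\|\leq C\kappa^{1/p}$. This finishes the proof of the Claim.

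\medskip
Fix $0<\kappa_k\leq1/20$ with $\sum_{k\geq0}\kappa_k^{1/p}<\infty$. Let $\delta_0=1$ and let $n_0$ be $(\delta_0,\kappa_0)$-large. By Lemma~\ref{start}, $(n_0,\delta_0)$ realizes the operator $R_0$ on $\{0\}$ within $\eta_0=0$. Suppose that $n_k$ is $(\delta_k,\kappa_k)$-large and that $(n_k,\delta_k)$ realizes $R_k$ within $\eta_k$. The Claim gives a number $\delta_{k+1}$, which we may decrease so that $\delta_{k+1}\leq2^{-k}$. After that, we choose $m=n_{k+1}>n_k$ large enough for the Claim and also $(\delta_{k+1},\kappa_{k+1})$-large. We get $R_{k+1}:E_{n_k}\To X$, realized by $(n_{k+1},\delta_{k+1})$ within $\eta_{k+1}=C\kappa_k^{1/p}$. On the domain of $R_k$, it differs from $R_k$ by at most $2\eta_k+C\kappa_k^{1/p}$.

These errors are summable, so $Tz=\lim_kR_kz$ exists for all $z\in\bigcup_nE_n$. Since $n_k$ is $(\delta_k,\kappa_k)$-large, there is a unit vector $w_k\in E_{n_k}$ with $\|w_k-x\|<\delta_k$. Take embeddings $T_k:E_{n_k}\To X$ with $T_kw_k=y$ that are within $\eta_k$ of $R_k$ on its domain. Then $T_kz\to Tz$, and consequently
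$$\|Tz\|=\lim_k|z|_{n_k}=\|z\|,\qquad\|Tz-y\|=\lim_k|z-w_k|_{n_k}=\|z-x\|.$$
So $T$ extends to an embedding of $X$ into $X$, and $Tx=y$.
\end{proof}

\section{Embedding-transitive Banach lattices}\label{s:lattice}

In this section and the next, $L_p$ is realized on $\{0,1\}^{\mathbb N}$ with the usual product measure. We denote by $E_n$ the space of functions that depend on the first $n$ coordinates. If $f\in L_p$ and $t$ is a value of the coordinates after the $n$-th, then $f(\cdot,t)\in E_n$. A norm $|\cdot|_n$ on $E_n$ induces the norm
$$N_n(f)=\Big(\int|f(\cdot,t)|_n^p\,dt\Big)^{1/p}$$
on $L_p$, which agrees with $|\cdot|_n$ on $E_n$.

\begin{lemma}\label{absorb}
Let $\|\cdot\|$ be an equivalent norm on $L_p$. Suppose that there are norms $|\cdot|_n$ on $E_n$ and numbers $\theta_n\to0$ such that $\big|\,\|f\|-N_n(f)\big|\leq\theta_nN_n(f)$ for all $f$. Then $X=(L_p,\|\cdot\|)$ is absorbing.
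\end{lemma}

\begin{proof}
Let $G\subset L_p(\Omega;X)$ be a finite-dimensional space of simple functions. There is a finite partition $(\Omega^i)$ of $\Omega$ such that every $g\in G$ has the form $\sum_i1_{\Omega^i}f_i$. For each $n$, take a partition $(B_i^n)$ of $\{0,1\}^{\mathbb N}$ with the same measures that depends only on the coordinates after the $n$-th. Put $\Phi_ng=\sum_i1_{B_i^n}f_i$. This operator fixes the constants. Let $f_i^n\in E_n$ be the conditional expectation of $f_i$ given the first $n$ coordinates. Then
$$N_n\Big(\sum_i1_{B_i^n}f_i^n\Big)^p=\sum_i\Prob(\Omega^i)\,N_n(f_i^n)^p.$$
Since $f_i^n\to f_i$ in $L_p$, we get $\|\Phi_ng\|\to\|g\|$. The $\Phi_n$ are uniformly bounded, so this convergence is uniform on the unit sphere of $G$.
\end{proof}

Let $\mathsf A_n$ be the operator that averages a function over its first $n$ coordinates, $\mathsf A_0$ being the identity.

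\begin{theorem}\label{lattice}
Let $p$ be an even integer, and let $c_0=1,c_1,c_2,\ldots$ be a summable sequence of strictly positive numbers. Then
$$\|f\|=\Big(\sum_{k=0}^\infty c_k\int\big(\mathsf A_k(f^2)\big)^{p/2}\Big)^{1/p}$$
is an embedding-transitive lattice norm on $L_p$, and $\|f\|_p^p\leq\|f\|^p\leq\big(\sum_kc_k\big)\|f\|_p^p$.
\end{theorem}

\begin{proof}
The $k$-th integral is the $p$-th power of the norm of $t\mapsto f(\cdot,t)$ in an $L_p$ space of functions with values in a Euclidean space. Hence $\|\cdot\|$ is a lattice norm, and $X=(L_p,\|\cdot\|)$ is isometric to a subspace of an $L_p$ space. By Jensen's inequality, each integral is at most $\|f\|_p^p$.

We check the hypotheses of Theorem~\ref{criterion}. For $z\in E_n$, define $|z|_n^p$ by keeping only the terms with $k\leq n$. Then $N_n(f)^p$ is the same partial sum for every $f\in L_p$. So Lemma~\ref{absorb} applies with $\theta_n=\sum_{k>n}c_k$, and $X$ is absorbing. All terms of $|\cdot|_n^p$ belong to $\cone(E_n)$, and the last one is a positive multiple of the $p$-th power of a Euclidean norm. By Lemma~\ref{interior} and Corollary~\ref{even}, $E_n$ is correctable in $X$.

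Finally, let $(J_nf)(t)=f(\cdot,t)$ and $J_{n,m}=J_n|_{E_m}$. Then $J_nz=z$ for $z\in E_n$. The function $|\cdot|_m^p-Q_{J_{n,m}}$ is the sum of the terms with $n<k\leq m$, so it belongs to $\cone(E_m)$.
\end{proof}

Even for positive $x$ and $y$, the embedding $T$ cannot be a lattice homomorphism in general. Every separable Banach lattice has a weak unit, and an injective lattice homomorphism can send only weak units to it.

\section{Renormings of $L_p$ for arbitrary $p$}\label{s:allp}

When $p$ is not even, Theorem~\ref{unique} turns condition $(\mathbf D)$ into an inequality between measures, and so we need estimates for densities. We will get them by perturbing $L_p$ with random matrices.

We identify $E_n$ with $\R^{2^n}$, and write $[\,\cdot\,]$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix. Let $G_1,G_2,\ldots$ be independent random matrices, where $G_n$ has size $2^n\times2^n$ and independent standard Gaussian entries. Let
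$$A_n=I+\eps_nG_n,\qquad a_n=\eps_n\big(\E\|G_n\|_{\ell_p\to\ell_p}^p\big)^{1/p},\qquad b_n=\prod_{l>n}(1+a_l)-1.$$
The numbers $\eps_n>0$ will be chosen later, always with $b_0\leq1/4$. The matrix $A_n$ acts on $L_p$ by acting on each $f(\cdot,t)\in E_n$. By independence, the products $B_{n,m}=A_{n+1}\cdots A_m$ converge as $m\to\infty$, in $p$-th mean for the operator norm, to a limit $B_n$ with $(\E\|B_n-I\|^p)^{1/p}\leq b_n$. We define
$$\|f\|^p=\E\|B_0f\|_p^p\quad(f\in L_p),\qquad |z|_n^p=\E\|A_1\cdots A_nz\|_p^p\quad(z\in E_n),$$
and $X=(L_p,\|\cdot\|)$. This space is isometric to a subspace of an $L_p$ space. We have $N_n(f)^p=\E\|A_1\cdots A_nf\|_p^p$, and both $\|f\|$ and $N_n(f)$ lie between $(1-b_0)\|f\|_p$ and $(1+b_0)\|f\|_p$. Again by independence,
\begin{equation}\label{identities}
\|f\|^p=\E\,N_n(B_nf)^p,\qquad N_m(f)^p=\E\,N_n(B_{n,m}f)^p,
\end{equation}
and therefore
\begin{equation}\label{close}
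\big|\,\|f\|-N_n(f)\big|\leq2b_nN_n(f).
\end{equation}

\begin{lemma}\label{round}
For each $n\geq1$ we have $|\cdot|_n^p=Q_{\rho_n}$, where $\rho_n$ is a continuous and strictly positive even function.
\end{lemma}

\begin{proof}
We can write $|z|_n^p=\E|\langle\psi,A_nz\rangle|^p$, where $\psi$ is a $p$-integrable random vector that is independent of $A_n$ and almost surely nonzero. Given $\psi$, the vector $A_n^*\psi/[\psi]$ is Gaussian, with mean $\psi/[\psi]$ and covariance $\eps_n^2I$. Let $\gamma$ be the centred Gaussian density with this covariance. In polar coordinates, we see that $\rho_n$ can be taken to be the even part of
$$\theta\longmapsto\E\Big([\psi]^p\int_0^\infty r^{p+2^n-1}\,\gamma\big(r\theta-\psi/[\psi]\big)\,dr\Big).$$
This function is strictly positive, and it is continuous by dominated convergence.
\end{proof}

For a matrix $R$ and a nonzero vector $v$ in its domain, put
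$$\Psi_v(R)=\frac{[v]^2\,[R]^{p+2}}{[Rv]^2}\in[0,\infty],\qquad\Psi_v(0)=0.$$
This is a lower semicontinuous function of $R$, and $\Psi_v(R)\geq[R]^p$. When a level $j$ has been fixed and $S:E_n\To L_p$ is an operator, $S(t):E_n\To E_j$ will denote the operator $z\mapsto(Sz)(\cdot,t)$.

\begin{lemma}\label{moment}
There are numbers $\eps_l^0>0$, depending only on $l$ and $p$, with the following property. If $\eps_l\leq\eps_l^0$ for all $l$, then at every level $j\geq2$, for every $S:E_n\To L_p$ and every nonzero $v\in E_n$,
$$\E\int\Psi_v\big((B_jS)(t)\big)\,dt\leq2\int\Psi_v\big(S(t)\big)\,dt.$$
\end{lemma}

\begin{proof}
We may suppose that $[v]=1$. Let $l>j$ and $q=p+2$. An operator $R:E_n\To E_l$ consists of $2^{l-j}$ blocks $R_i:E_n\To E_j$. We will show that, for small enough $\eps_l$,
\begin{equation}\label{onestep}
\sum_i\E\,\Psi_v\big((A_lR)_i\big)\leq(1+2^{-l})\sum_i\Psi_v(R_i).
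\end{equation}
This is trivial if $Rv=0$, so let $Rv\neq0$. For each $\delta>0$,
$$[(A_lR)_i]^q\leq(1+\delta)[R_i]^q+C_\delta\,\eps_l^q\,[G_l]^q\,[R]^q.$$
Moreover, $(A_lR)_iv=R_iv+\eps_l[Rv]g$, where $g$ is a standard Gaussian vector in dimension $2^j\geq4$. In these dimensions $[\,\cdot\,]^{-2}$ is superharmonic, and hence
$$\E\,[(A_lR)_iv]^{-2}\leq[R_iv]^{-2}.$$
Also $\sup_w\E\,[w+g]^{-3}<\infty$, so H\"older's inequality gives
$$\E\big([G_l]^q\,[(A_lR)_iv]^{-2}\big)\leq C_l\,(\eps_l[Rv])^{-2}.$$
It follows that $\E\,\Psi_v((A_lR)_i)\leq(1+\delta)\Psi_v(R_i)+C_\delta C_l\,\eps_l^p\,\Psi_v(R)$. By looking at the block of largest norm, we get $\Psi_v(R)\leq2^{lq/2}\sum_i\Psi_v(R_i)$. So \eqref{onestep} holds if we take $\delta=2^{-l-1}$ and then $\eps_l$ small, uniformly in $n$, $v$, $R$ and $j<l$.

We apply \eqref{onestep} successively to the independent matrices $A_{j+1},\ldots,A_m$, integrating over the remaining coordinates. This gives the desired inequality with $B_{j,m}$ in place of $B_j$, since $\prod_{l\geq3}(1+2^{-l})\leq2$. Fatou's lemma, along an almost everywhere convergent subsequence, finishes the proof.
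\end{proof}

Next we introduce a way of smoothing that does not move a given vector. Fix $n\geq1$, $j\geq2$ and $0<\tau<1$. Put $d=2^n$, and let $\Sigma$ be the Euclidean sphere of $E_n$. Let $H$ be uniformly distributed on the Hilbert--Schmidt unit ball of $d\times d$ matrices. For $v\neq0$, let $P_v$ be the orthogonal projection onto $v^\perp$, and define
$$M_v=I+\tau HP_v.$$
Then $M_vv=v$. For each vector $\varphi$, the vector $M_v^*\varphi$ is distributed as $\varphi+\tau[\varphi]\xi$, where $\xi\in v^\perp$ has the continuous density $k(w)=c\,(1-[w]^2)_+^{(d^2-d+1)/2}$.

\begin{lemma}\label{smooth}
For each $K>0$ there is a compact set $\mathcal H_K\subset C(\Sigma)$ of nonnegative even functions, depending only on $K$, $d$, $\tau$ and $|\cdot|_j$, with the following property. If $v\neq0$ and $R$ is a random operator from $E_n$ to $E_j$, independent of $H$, with $\E\,\Psi_v(R)\leq K$, then there is $h\in\mathcal H_K$ such that
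$$\E\,|RM_vz|_j^p=Q_h(z)\qquad(z\in E_n).$$
\end{lemma}

\begin{proof}
The orthogonal group is compact and acts continuously on $C(\Sigma)$, so we may suppose that $v$ is the first vector of the canonical basis. We write the vectors of $E_n$ as $(s,w)\in\R\times v^\perp$. By Lemma~\ref{round}, there is an even continuous function $\chi\geq0$, supported in the Euclidean unit ball of $E_j$, such that $|u|_j^p=\int|\langle\psi,u\rangle|^p\chi(\psi)\,d\psi$.

First let $R$ be a fixed matrix with $[R]=1$ and $a=[Rv]>0$. Put $e=Rv/a$, and write $\psi=\psi'+(s/a)e$ with $\psi'\perp e$. Then $R^*\psi=(s,w_0(\psi))$ for a linear function $w_0$. The image of the measure $\chi(\psi)\,d\psi\otimes\Prob$ under $(\psi,H)\mapsto M_v^*R^*\psi$ has the density
$$f_R(s,w)=\frac1a\int_{e^\perp}\frac{\chi(\psi)}{(\tau[R^*\psi])^{d-1}}\;k\Big(\frac{w-w_0(\psi)}{\tau[R^*\psi]}\Big)\,d\psi',$$
where the integrand is taken to be $0$ if $R^*\psi=0$. For $\zeta=(s,w)$, the integrand vanishes unless $[\zeta]\leq2[R^*\psi]\leq2$. Hence $f_R(\zeta)$ is jointly continuous in $R$ and $\zeta\neq0$, and
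$$0\leq f_R(\zeta)\leq C_0\,a^{-1}\,[\zeta]^{1-d}\,1_{\{[\zeta]\leq2\}},$$
with $C_0$ depending only on $d$, $\tau$ and $\chi$. So $\E|RM_vz|_j^p=Q_{h_R}(z)$, where
$$h_R(\theta)=\int_0^2r^{p+d-1}f_R(r\theta)\,dr.$$
The map $R\mapsto h_R\in C(\Sigma)$ is continuous, and $\|h_R\|_\infty\leq C_1/a$.

We extend $h_R$ by $p$-homogeneity to all $R$ with $Rv\neq0$, and put $h_0=0$. For a random $R$ as in the statement, the required function is $h=\E\,h_R$. Given $L\geq1$, the set
$$\mathcal K_L=\{h_R:\ [R]=1,\ [Rv]\geq1/L\}\cup\{0\}$$
is compact. Since $\E[R]^p\leq K$, the contribution to $h$ of the event $[R]\leq L[Rv]$ lies in the compact set $K\,\overline{\mathrm{conv}}\,\mathcal K_L$. Outside this event,
$$\|h_R\|_\infty\leq C_1[R]^{p+1}/[Rv]\leq C_1\Psi_v(R)/L,$$
so the remaining contribution has norm at most $C_1K/L$. Thus the set of all possible functions $h$ is totally bounded, and we let $\mathcal H_K$ be its closure.
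\end{proof}

\begin{proposition}\label{noneven}
Suppose that $p$ is not even. For $n\geq1$, $j\geq2$ and $0<\eta<1$, there is $\beta>0$, depending only on $\eta$ and on the norms $|\cdot|_n$ and $|\cdot|_j$, with the following property. If $b_j\leq\beta$ and $\eps_l\leq\eps_l^0$ for all $l$, then $(\mathbf D)$ holds for $E_n$, $X$ and $\eta$, with $\eps=\beta$.
\end{proposition}

\begin{proof}
We write $|\cdot|$ for $|\cdot|_n$ and $\rho$ for $\rho_n$. All the parameters below are independent of the unit vector $v$ and of the operator $S$.

\textit{Step 1: choice of $\tau$.} Extend $\rho$ to a function that is homogeneous of degree $-d-p$. For an invertible matrix $M$, the function $|M\cdot|^p$ corresponds to the density $|\det M|^{-1}\rho\circ(M^*)^{-1}$, which tends uniformly to $\rho$ as $M\to I$. So we can fix $\tau$ such that, for every $v$,
\begin{equation}\label{tau}
\|M_v-I\|_{E_n\to E_n}\leq\eta/4,\qquad(1+\eta/4)|\cdot|^p-\E|M_v\cdot|^p\in\cone(E_n).
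\end{equation}
For $|v|=1$ let $v^*=\langle\cdot,v\rangle/[v]^2$. We apply Lemma~\ref{smooth} to $R=v^*\otimes u$, with $u$ a fixed unit vector of $E_j$. It shows that $\E|v^*(M_v\cdot)|^p$ has a density that is bounded uniformly in $v$. Hence, for all sufficiently small $\sigma>0$,
\begin{equation}\label{sigma}
(\eta/4)|\cdot|^p-\sigma\,\E|v^*(M_v\cdot)|^p\in\cone(E_n).
\end{equation}

\textit{Step 2: removing the fibres where $Sv$ is too small.} Let $S$ be a $\beta$-embedding with $|v|=\|Sv\|=1$. Let $\lambda_t$ be the measure that represents $z\mapsto|S(t)z|_j^p$, and let $m(t)$ be its mass. Then $m(t)$ is comparable to $\|S(t)\|_{E_n\to E_j}^p$, with constants depending only on $E_n$.

Given $\sigma$ as in \eqref{sigma}, choose $0<\alpha<1$ such that all the sets $Z_v=\{\theta\in\Sigma:|\langle\theta,v\rangle|\leq\alpha\}$, $|v|=1$, satisfy $\int_{Z_v}\rho\leq\sigma/2$. The measure $\int\lambda_t\,dt$ represents $N_j(S\,\cdot)^p$, which by \eqref{close} is at distance $O(\beta)$ from $|\cdot|^p$. By Theorem~\ref{unique} and the compactness of the sphere of $E_n$, for small enough $\beta$ we have
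$$\int\lambda_t(Z_v)\,dt\leq\sigma.$$
Let $D=\{t:|S(t)v|_j^p<\alpha^pm(t)/2\}$. Since $\alpha^p\lambda_t(\Sigma\setminus Z_v)\leq|S(t)v|_j^p$, we have $\lambda_t(Z_v)\geq m(t)/2$ on $D$. Therefore
$$\int_Dm(t)\,dt\leq2\sigma,\qquad \sigma':=\int_D|S(t)v|_j^p\,dt\leq\sigma.$$
Define $S_1:E_n\To X$ by $S_1(t)=S(t)$ for $t\notin D$, and $S_1(t)=v^*\otimes S(t)v$ for $t\in D$. Then $S_1v=Sv$, and $\|S_1-S\|$ is at most a constant, depending on $E_n$, times $\sigma^{1/p}$. We fix $\sigma$, and with it $\alpha$, so that $\|S_1-S\|\leq\eta/4$. By construction, $[S_1(t)]$ is bounded by a fixed multiple of $[S_1(t)v]$ for all $t$. So
$$\int\Psi_v\big(S_1(t)\big)\,dt\leq K,$$
where $K$ depends only on $\alpha$, $|\cdot|_n$ and $|\cdot|_j$.

\textit{Step 3: domination.} Put $U=S_1M_v$. Then $Uv=Sv$ and $\|U-S\|\leq\eta$. By \eqref{identities},
$$Q_U(z)=\E\int\big|(B_jS_1)(t)M_vz\big|_j^p\,dt.$$
Lemmas~\ref{moment} and \ref{smooth} show that $Q_U=Q_h$ for some $h\in\mathcal H_{2K}$. On the other hand, by \eqref{close}, uniformly for $|z|\leq1$,
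\begin{align*}
Q_U(z)&=\E\,N_j(S_1M_vz)^p+O(\beta)\\
&=\E|M_vz|^p-\E\int_D|S(t)M_vz|_j^p\,dt+\sigma'\,\E|v^*(M_vz)|^p+O(\beta).
\end{align*}
Together with \eqref{tau} and \eqref{sigma}, this gives
\begin{equation}\label{dist}
\mathrm{dist}\big((1+\eta/2)|\cdot|^p-Q_h,\ \cone(E_n)\big)=O(\beta),
\end{equation}
with an implicit constant depending only on $p$.

The left side of \eqref{dist} is a continuous function of $h\in\mathcal H_{2K}$. By Theorem~\ref{unique}, it vanishes only if $h\leq(1+\eta/2)\rho$. So it is bounded below by a positive constant on the compact set of those $h\in\mathcal H_{2K}$ for which $\max(h/\rho)\geq1+\eta$. For small enough $\beta$ we conclude that $h\leq(1+\eta)\rho$. Then $(1-\eta)h\leq\rho$, that is, $|\cdot|^p-(1-\eta)Q_U\in\cone(E_n)$.
\end{proof}

\begin{theorem}\label{allp}
For every $1\leq p<\infty$ and $\eps>0$, there is an embedding-transitive norm $\|\cdot\|$ on $L_p[0,1]$ such that $(1-\eps)\|f\|_p\leq\|f\|\leq(1+\eps)\|f\|_p$ for all $f$. The resulting space is isometric to a subspace of $L_p[0,1]$.
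\end{theorem}

\begin{proof}
The norms $|\cdot|_n$ with $n\leq j$ depend only on $\eps_1,\ldots,\eps_j$. If $p$ is not even and $j\geq2$, let $\beta_j$ be the least of the numbers given by Proposition~\ref{noneven} for $n\leq j$ and $\eta=1/j$. If $p$ is even, let $\beta_j=1$. Choose recursively $0<\eps_l\leq\eps_l^0$ such that
$$a_l\leq2^{-l-1}\min\{1/4,\eps,\beta_2,\ldots,\beta_{l-1}\}.$$
Then $b_0\leq\min\{1/4,\eps\}$, and $b_j\leq\beta_j$ for all $j\geq2$.

The space $X$ is absorbing by \eqref{close} and Lemma~\ref{absorb}. Each $E_n$ is correctable in $X$. For even $p$ this follows from Lemmas~\ref{round} and \ref{interior} and Corollary~\ref{even}. For the other values of $p$ it follows from Propositions~\ref{noneven} and \ref{domination}, since $(\mathbf D)$ for one value of $\eta$ implies $(\mathbf D)$ for the larger ones.

Let $\Omega_n$ carry the matrices $G_l$, $l>n$, and the coordinates $t$ after the $n$-th. Define
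$$J_nf=(B_nf)(\cdot,t),\qquad J_{n,m}f=(B_{n,m}f)(\cdot,t).$$
Then $\|J_nz-z\|\leq2b_n|z|_n$ for $z\in E_n$. We have $\|J_{n,m}-J_n|_{E_m}\|\to0$ because $B_{n,m}\to B_n$, and $Q_{J_{n,m}}=|\cdot|_m^p$ by \eqref{identities}. So Theorem~\ref{criterion} applies with $\theta_n=2b_n$.
\end{proof}

In particular, a separable embedding-transitive space can be isomorphic to $L_1[0,1]$. For $p>1$ there is also a dual statement.

\begin{corollary}
For $1<q<\infty$, there is an equivalent norm on $L_q[0,1]$ such that, for all unit vectors $f,g$, some operator maps the closed unit ball onto itself and sends $f$ to $g$.
\end{corollary}

\begin{proof}
Let $X$ be given by Theorem~\ref{allp} for the conjugate exponent. It is reflexive and, as we observed in the introduction, smooth. Given unit vectors $f,g\in X^*$, let them attain their norms at unit vectors $y$ and $x$ respectively, and take an embedding $T$ with $Tx=y$. Then $T^*$ maps the ball of $X^*$ onto itself. Since $T^*f$ norms $x$, smoothness gives $T^*f=g$.
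\end{proof}

\section{Amalgamation and almost transitive examples}\label{s:almost}

We now combine Theorem~\ref{criterion} with a Fra\"iss\'e sequence, in the sense of \cite{Kubis}. The construction is close to that of \cite{Garb}, where embeddings with norm-one complemented range are amalgamated. Here the projections are random, and they preserve the norm on average.

\begin{definition}
A finite-dimensional normed space $E$ is diffuse if $|z|^p=\E|\varphi(z)|^p$ for a random functional $\varphi$ whose law on $E^*$ is absolutely continuous. An isometric inclusion $E\subset F$ is diffuse if there is a random projection $L$ of $F$ onto $E$ such that
\begin{enumerate}
\item $\E|Lz|^p=|z|^p$ for all $z\in F$;
\item for almost every $\varphi\in E^*$, the law of $\varphi\circ L$ is absolutely continuous on the affine space of extensions of $\varphi$ to $F$.
\end{enumerate}
An embedding is diffuse if the inclusion of its range is diffuse.
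\end{definition}

By Fubini's theorem, applied to independent choices, a composition of diffuse embeddings is diffuse, and a diffuse extension of a diffuse space is a diffuse space.

\begin{lemma}\label{diffuse}
Let $E$ be a diffuse space.
\begin{enumerate}
\item Every embedding $\R\To E$ is diffuse.
\item Any two diffuse extensions $F_1,F_2$ of $E$ have a common diffuse extension $F$, with the two inclusions of $E$ into $F$ being equal.
\item For every finite probability space $\Omega$ and $\eps>0$, there are a diffuse extension $F$ of $E$ and an $\eps$-embedding $L_p(\Omega;E)\To F$ that fixes the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|v|=1$, and let $\varphi$ represent the norm of $E$. Take $Lz=\frac{\varphi(z)}{\varphi(v)}v$, under the probability $|\varphi(v)|^p\,d\Prob$.

(2) Let $L_1,L_2$ be the given random projections, taken independent. On the algebraic amalgam $F=F_1+F_2$, where $F_1\cap F_2=E$, define
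$$|z_1+z_2|^p=\E|L_1z_1+L_2z_2|^p\qquad(z_i\in F_i).$$
This is a well defined seminorm that extends both norms. The random projection $\Pi(z_1+z_2)=z_1+L_2z_2$ onto $F_1$ satisfies $\E|\Pi z|^p=|z|^p$. For $\psi\in F_1^*$, the extensions of $\psi$ to $F$ correspond affinely to the extensions of $\psi|_E$ to $F_2$, and $\psi\circ\Pi$ corresponds to $\psi|_E\circ L_2$. So its law is absolutely continuous for almost every $\psi$. Since $F_1$ is diffuse, the seminorm is represented by an absolutely continuous law on $F^*$, and hence it is a norm. Thus $F_1\subset F$ is diffuse, and by symmetry so is $F_2\subset F$.

(3) Let $F=L_p(\Omega;E)$ as a vector space, and let $\bar z$ denote the mean of $z\in F$. Let $G$ be a Gaussian matrix from $\{z:\bar z=0\}$ to $E$, and let $\omega$ be an independent random point of $\Omega$. Put $Lz=z(\omega)+\delta G(z-\bar z)$, and renorm $F$ by $(\E|Lz|^p)^{1/p}$. This is a diffuse extension of $E$, and the new norm tends to the old one as $\delta\to0$.
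\end{proof}

\begin{theorem}\label{almost}
For every even integer $p\geq4$, there is a subspace of $L_p[0,1]$ that is embedding-transitive, almost transitive and not isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
By closing off countably many times, we find a countable category $\mathcal K$ of diffuse spaces and diffuse embeddings that contains $\R$ and has the following properties. First, for each object $E$, the arrows $\R\To E$ correspond to a dense subset of the unit sphere of $E$. Second, any two arrows with the same domain can be amalgamated in $\mathcal K$. Third, for each object, $\mathcal K$ contains extensions as in Lemma~\ref{diffuse}(3) for all rational $\eps$ and all $\Omega$ with rational weights.

By amalgamating one arrow at each step, we build a chain $E_1\subset E_2\subset\cdots$ in $\mathcal K$ such that
\begin{enumerate}
\item[$(\star)$] for every arrow $f:E_n\To F$ in $\mathcal K$, there are $m>n$ and an arrow $g:F\To E_m$ in $\mathcal K$ such that $g\circ f$ is the inclusion.
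\end{enumerate}
Let $X$ be the completion of $\bigcup_nE_n$.

Let $v,w\in E_n$ be unit vectors that correspond to arrows of $\mathcal K$. Amalgamating these two arrows and using $(\star)$, we get an arrow $f_1:E_n\To E_{n_1}$ with $f_1v=w$. Repeated use of $(\star)$ gives $n_1<n_2<\cdots$ and arrows $f_{k+1}:E_{n_k}\To E_{n_{k+1}}$ such that each $f_{k+1}\circ f_k$ is an inclusion. Then $f_{k+2}$ extends $f_k$. The odd and the even terms therefore define mutually inverse isometries of $X$, and the first one sends $v$ to $w$. So $X$ is almost transitive.

Take independent random projections $L_k:E_{k+1}\To E_k$ that witness that the inclusions are diffuse. For $z\in E_m$, $m>n$, put $J_nz=L_nL_{n+1}\cdots L_{m-1}z$. This does not depend on $m$, and it defines an embedding $J_n:X\To L_p(\Omega_n;E_n)$ with $J_nz=z$ for $z\in E_n$. In particular, the separable space $X$ embeds into $L_p[0,1]$. Condition (b) of Theorem~\ref{criterion} holds for the norms induced by $X$, with $\theta_n=0$ and $J_{n,m}=J_n|_{E_m}$.

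To see that $X$ is absorbing, it is enough to consider $G=L_p(\Omega;F)$, where $\Omega$ is finite and $F\subset X$ is finite-dimensional. Choose an operator $P:F\To E_n$ close to the inclusion. Approximating the weights of $\Omega$ by rational ones and using $(\star)$, we find an operator $\Phi_0:L_p(\Omega;E_n)\To X$ that fixes the constants and is as close to isometric as we wish. Then
$$\Phi g=\Phi_0(P\circ g)+\bar g-P\bar g$$
fixes the constants of $G$ and is also as close to isometric as we wish.

By Lemma~\ref{interior} and Corollary~\ref{even}, every $E_n$ is correctable in $X$. So Theorem~\ref{criterion} shows that $X$ is embedding-transitive. Finally, a nonzero absorbing space contains almost isometric copies of all the spaces $\ell_p^N$. Since $p\neq2$, $X$ is not isomorphic to a Hilbert space.
\end{proof}

None of our examples with $p\neq2$ is isomorphic to a Hilbert space. We do not know whether $\ell_2$ has an equivalent embedding-transitive norm that is not Euclidean.

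\end{document}
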